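\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Rep}{\mathrm{Rep}_{\mathrm{min}}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\ncl}[1]{\langle\langle #1\rangle\rangle}

\title[Stability of classifiable actions on the line]{A short proof of the stability theorem for groups with classifiable actions on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC$ be the class of countable groups whose minimal actions on the line are classified up to conjugacy by a Borel invariant. Brum, Gilabert Vio and Matte Bon proved that a finitely generated group $G$ lies in $\cC$ whenever it has a commensurated subgroup $H$ with $H$ and $G/\ncl{H}$ in $\cC$. We give a short proof, which needs no harmonic actions, laminations, invariant measures or Glimm--Effros dichotomy. The only dynamical result that we quote is H\"older's theorem on free actions.
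\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Minimal actions of a countable group on the circle are classified by their bounded Euler class \cite{Ghys1987}. On the line, whether any such classification exists depends on the group: there is one for abelian groups, and none for the free group of rank two \cite[Section 14.4]{BMRT}.

Brum, Gilabert Vio and Matte Bon \cite{BGM} study this question in the following terms. Let $\Gamma=\mathrm{Homeo}_0(\R)$ be the group of increasing homeomorphisms of the line. For a countable group $G$, let $\Rep(G)$ be the space of actions $G\to\Gamma$ that are \emph{minimal}, meaning that all orbits are dense. An equivalence relation is \emph{smooth} if its classes are the fibers of a Borel map to a standard Borel space. The group $G$ belongs to the class $\cC$ if conjugacy by elements of $\Gamma$ is smooth on $\Rep(G)$.

\subsection{Main result}
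A subgroup $H\le G$ is \emph{commensurated} if $[H:H\cap gHg^{-1}]<\infty$ for all $g\in G$. Its normal closure is written $\ncl{H}$. We give a new proof of the stability theorem \cite[Theorem A]{BGM}.

\begin{thmA}
Let $H$ be a commensurated subgroup of a finitely generated group $G$. If $H\in\cC$ and $G/\ncl{H}\in\cC$, then $G\in\cC$.
\end{thmA}

The subgroup $H$ need not be finitely generated. This theorem underlies the results of \cite{BGM} on extensions, wreath products and graphs of groups.

\subsection{On proofs}
The proof in \cite{BGM} first characterizes $\cC$ by almost centralizing sequences, through the Glimm--Effros dichotomy. The main difficulty is then a proximal action of $G$ whose restriction to $H$ is neither trivial nor proximal. Four possibilities for the restriction are examined: an exceptional minimal set, a locally proximal action, an invariant Radon measure, and no minimal set. The third requires Conrad homomorphisms and their scaling under $G$. The fourth requires the theory of laminar actions \cite{BMRT} and the harmonic coordinates obtained from random walks in \cite{DKNP}.

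We reach the same difficulty, but ask only whether $H$ acts freely. If it does, one commutator identity suffices. If it does not, the proximality of $G$ produces a closed $H$-invariant set with a large gap, and we follow the translates of this gap. Distances are measured by the pointwise maximum $\sigma$ of the generators of $G$, so no special coordinates are needed. In both cases some element of $H$ exceeds $\sigma$ on a non-empty bounded set, and an explicit invariant then determines the action.

Several ideas come from \cite[Section 5.1]{BGM}: sorting actions by whether $H$ is trivial, proximal or neither; comparing an element of $H$ with all generators at once; and finding its fixed points by repeatedly applying the generator that moves a point furthest. For the last of these, that paper credits \cite[Section 15.1]{BMRT}. Other sources are indicated where they are used. No result of \cite{BGM}, \cite{BMRT} or \cite{DKNP} is assumed.

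\subsection{Organization of the article}
Section \ref{s:prelim} states the three classical theorems that we quote and proves two standard lemmas. Section \ref{s:criteria} gives two criteria for smoothness. Section \ref{s:comm} contains the dynamical argument, and Section \ref{s:proof} deduces Theorem A.

\section{Preliminaries}\label{s:prelim}

\subsubsection*{Conventions}
Throughout, $G$ is countable and an \emph{action} is a homomorphism $\varphi\colon G\to\Gamma$. Its conjugate by $f\in\Gamma$ is denoted $f.\varphi$. We use two elementary facts without comment. First, an element of $\Gamma$ has the same fixed points as its non-zero powers. Second, if a subgroup of $\Gamma$ has no global fixed point, then its orbits are unbounded in both directions.

\subsection{Actions on the line}
A group $G\le\Gamma$ \emph{expands} a non-empty bounded open interval $J$ if every compact subset of $\R$ lies in $gJ$ for some $g\in G$. We call $G$ \emph{proximal} if it expands all such intervals, and we call an action proximal if its image is. Proximal actions are minimal.

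\begin{thm}[H\"older \cite{Holder}, see {\cite[Section 2.2]{Navas}}]\label{t:holder}
A subgroup of $\Gamma$ that acts freely on $\R$ is abelian.
\end{thm}

\begin{lem}\label{l:conj}
Let $\varphi,\psi\in\Rep(G)$ and $x,y\in\R$. Suppose that
\[
f(t)=\sup\{\varphi(g)x : g\in G,\ \psi(g)y<t\}
\]
is finite for some $t\in\R$. Then $f\in\Gamma$ and $f.\psi=\varphi$.
\end{lem}

\begin{proof}
The map $f\colon\R\to\R\cup\{+\infty\}$ is non-decreasing and satisfies $f\circ\psi(g)=\varphi(g)\circ f$, where $\varphi(g)$ fixes $+\infty$. Thus it is finite on a $\psi$-orbit, and hence everywhere. Its image is $\varphi$-invariant, hence dense, so $f$ is continuous and onto. The set of points near which $f$ is constant is open, $\psi$-invariant and different from $\R$. It is therefore empty, and $f$ is injective.
\end{proof}

The next lemma is part of the classical description of minimal actions; see \cite{Margulis}, \cite[Section 5.2]{Ghys2001} and \cite{Malyutin}.

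\begin{lem}\label{l:cent}
Let $G\le\Gamma$ act minimally. If $G$ is proximal, its centralizer in $\Gamma$ is trivial. Otherwise its centralizer contains an element without fixed points.
\end{lem}

\begin{proof}
Suppose that $c\ne\mathrm{id}$ centralizes $G$. After inverting $c$ if necessary, we have $cx>x$ for some $x$. Since $gx<x$ implies $gcx<cx$, no $G$-translate of $(x,cx)$ contains $[x,cx]$. So $G$ is not proximal.

Conversely, suppose that no $G$-translate of $(a,b)$ contains $[u,v]$, and set $c(t)=\sup\{gb: g\in G,\ ga<t\}$. Then $c(u)\le v$, so by Lemma \ref{l:conj} the map $c$ lies in $\Gamma$ and centralizes $G$. For $t\in(a,b)$ we have $c(t)\ge b>t$. The closed invariant set $\Fix(c)$ is thus proper, hence empty.
\end{proof}

\subsection{Borel equivalence relations}
With the compact-open topology, $\Gamma$ is a Polish group. It acts continuously by conjugation on the closed subspace $\mathrm{Hom}(G,\Gamma)$ of $\Gamma^G$. The invariant subset $\Rep(G)$ is $G_\delta$, since minimality means that each $[-n,n]$ is covered by finitely many translates of each rational open interval. We use two general facts.

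\begin{thm}[Burgess \cite{Burgess}]\label{t:burgess}
Let a Polish group act continuously on a Polish space, and let $Y$ be an invariant Borel set on which the orbit relation is smooth. Then some Borel subset of $Y$ meets each orbit in $Y$ exactly once.
\end{thm}

\begin{thm}[Lusin--Souslin, see {\cite[(15.2)]{Kechris}}]\label{t:ls}
A Borel bijection between standard Borel spaces has a Borel inverse.
\end{thm}

\section{Criteria for smoothness}\label{s:criteria}

This section classifies two families of minimal actions of a countable group $G$.

\subsection{An explicit invariant}
For an action $\varphi$ and a finite set $F\subseteq G$, put
\[
U_\varphi(F)=\{x\in\R : \varphi(g)x>x\text{ for all }g\in F\}.
\]
Let $T(\varphi)$ be the collection of finite sets $F$ with $U_\varphi(F)\neq\varnothing$. We view it as a point of $\{0,1\}^{\mathrm{Fin}(G)}$, where $\mathrm{Fin}(G)$ is the countable set of finite subsets of $G$. The map $T$ is constant on conjugacy classes. It is Borel because $U_\varphi(F)\ne\varnothing$ is an open condition on $\varphi$.

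This invariant is in the spirit of the separation of orbits by their closures in \cite{Effros}. The limiting argument below is close to the one in \cite[Section 3.2]{BGM}.

\begin{prop}\label{p:T}
Let $\varphi\in\Rep(G)$, and suppose that either
\begin{enumerate}
\item[(i)] $U_\varphi(F_0)$ is non-empty and bounded for some finite $F_0\subseteq G$, or
\item[(ii)] $\varphi$ is not proximal.
\end{enumerate}
Then every $\psi\in\Rep(G)$ with $T(\psi)=T(\varphi)$ is conjugate to $\varphi$.
\end{prop}

\begin{proof}
In case (ii) set $F_0=\varnothing$. Pick $y\in U_\psi(F_0)$, and write $P=\{g:\psi(g)y>y\}$ as a union of finite sets $F_0\subseteq F_1\subseteq\cdots$. Each $F_n$ lies in $T(\psi)=T(\varphi)$, so there are points $x_n\in U_\varphi(F_n)$. In case (i) the sequence $(x_n)$ is bounded. In case (ii) we can choose it bounded, since every $U_\varphi(F_n)$ is invariant under the fixed-point-free homeomorphism given by Lemma \ref{l:cent}.

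Let $x$ be a limit point of $(x_n)$. Then $\varphi(g)x\ge x$ for all $g\in P$. Passing to inverses, $\psi(g)y<y$ implies $\varphi(g)x\le x$. Hence Lemma \ref{l:conj} applies, with $f(y)\le x$.
\end{proof}

\subsection{Actions with a proximal restriction}

\begin{prop}\label{p:restr}
Let $H\le G$ belong to $\cC$. Then the set
\[
X=\{\varphi\in\Rep(G):\varphi|_H\text{ is proximal}\}
\]
is Borel, and conjugacy is smooth on it.
\end{prop}

\begin{proof}
An action $\varphi$ lies in $X$ exactly when, for all rationals $a<b$ and all $n\geq 1$, some $h\in H$ satisfies $\varphi(h)a<-n$ and $\varphi(h)b>n$. So $X$ is Borel.

By Theorem \ref{t:burgess} there is a Borel set $Z\subseteq\Rep(H)$ meeting each conjugacy class exactly once. Let $Z'=\{\varphi\in X:\varphi|_H\in Z\}$. The continuous map
\[
\Gamma\times Z'\to X,\qquad (f,\varphi)\mapsto f.\varphi
\]
is onto. It is also injective. Indeed, if $\varphi$ and $f.\varphi$ both lie in $Z'$, then they agree on $H$, so $f$ centralizes $\varphi(H)$ and is trivial by Lemma \ref{l:cent}. The inverse map is Borel by Theorem \ref{t:ls}, and the fibers of its second coordinate are the conjugacy classes.
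\end{proof}

\section{Proximal actions and commensurated subgroups}\label{s:comm}

In this section $G\le\Gamma$ is a proximal group with a finite symmetric generating set $S$, and $H\le G$ is a commensurated subgroup that is neither trivial nor proximal. Commensuration implies that every $G$-conjugate of an element of $H$ has a positive power in $H$. Define
\[
\sigma(x)=\max_{s\in S}sx.
\]
Then $\sigma\in\Gamma$, with inverse $\sigma^{-1}(x)=\min_{s\in S}sx$. As $G$ has no global fixed point, $\sigma x>x$ for all $x$.

The first assertion of the next lemma also appears in \cite[Section 4.2]{BGM}.

\begin{lem}\label{l:H}
The group $H$ has no global fixed point, and it expands no interval.
\end{lem}

\begin{proof}
For $g\in G$ and $h\in H$, the element $g^{-1}hg$ has a positive power in $H$, so it fixes $\Fix(H)$ pointwise. Thus the proper closed set $\Fix(H)$ is $G$-invariant, hence empty.

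Suppose that $H$ expands $J$, say $h_nJ\supseteq[-n,n]$ with $h_n\in H$. Given any non-empty bounded open interval $J'$, choose $g\in G$ with $gJ'\supseteq J$. Along a subsequence we can write $h_n=tk_n$, with $t\in H$ fixed and $k_n\in H\cap gHg^{-1}$. Then $g^{-1}k_ng\in H$ and
\[
g^{-1}k_ngJ'\supseteq g^{-1}t^{-1}[-n,n].
\]
So $H$ expands every $J'$, contrary to the assumption that $H$ is not proximal.
\end{proof}

\begin{prop}\label{p:key}
There is $h\in H$ such that $V=\{x\in\R: hx>\sigma x\}$ is non-empty and bounded.
\end{prop}

\begin{proof}
By Lemma \ref{l:H} there is $h\in H$ with $h(0)>\sigma(0)$. Positive powers of $h$ satisfy the same inequality, so we may assume that $shs^{-1}\in H$ for all $s\in S$. The points $x_n=h^n(0)$, $n\in\Z$, form an increasing sequence. We have $0\in V$, and we show that $V$ is bounded.

\medskip
\noindent\emph{Case 1: $H$ acts freely.}
By Lemma \ref{l:cent} the element $h$ is not central in $G$, so $k=shs^{-1}h^{-1}\in H$ is non-trivial for some $s\in S$. By Theorem \ref{t:holder} it commutes with $h$. Hence $sh^ns^{-1}=(kh)^n=h^nk^n$, that is,
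\[
h^{-n}sh^n=k^ns\qquad(n\in\Z).
\]
Since $k$ has no fixed point, $k^ns$ moves $[x_0,x_2]$ off itself when $|n|$ is large. Equivalently, $s$ moves $[x_n,x_{n+2}]$ off itself.

Since $h$ has no fixed point, each interval $[x,hx]$ lies in some $[x_n,x_{n+2}]$, and $|n|$ is large when $|x|$ is. So for large $|x|$ the element $s$ moves $[x,hx]$ off itself. This means that $sx>hx$ or $s^{-1}x>hx$. In either case $x\notin V$.

\medskip
\noindent\emph{Case 2: some non-trivial $k\in H$ has a fixed point.}

\begin{claim}
There is a non-empty closed $H$-invariant set $\Lambda$ disjoint from $[x_0,x_1]$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $J\supseteq[x_0,x_1]$ be a bounded open interval, and set $\Lambda=\R\setminus\bigcup_{t\in H}tJ$. We must show that $\Lambda\ne\varnothing$. By Lemma \ref{l:H}, some compact set $K$ lies in no $H$-translate of $J$. Let $C$ be a component of $\R\setminus\Fix(k)$. Since $G$ is proximal, $K\subseteq gC$ for some $g\in G$. Replacing $C$ by $gC$, and $k$ by a positive power of $gkg^{-1}$ that lies in $H$, we may assume $K\subseteq C$.

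As $k$ has a fixed point, $C$ has a finite endpoint $p$. The sets $k^nK$ converge to $p$ as $n\to+\infty$ or as $n\to-\infty$. If $p\in tJ$ with $t\in H$, then $K\subseteq k^{-n}tJ$ for some $n$, against the choice of $K$. Thus $p\in\Lambda$.
\end{proof}

Let $I_0=(a_0,b_0)$ be the component of $\R\setminus\Lambda$ containing $[x_0,x_1]$. It is bounded because $H$ has no global fixed point, and it is $h$-invariant because it meets $hI_0$. Call a $G$-translate of $I_0$ \emph{good} if it is $h$-invariant and contains $0$, and hence contains every $x_n$. Thus $I_0$ is good.

\begin{claim}
If $I=(a,b)$ is good, then $\sigma b$ is the right endpoint of a good interval, and $\sigma^{-1}a$ is the left endpoint of a good interval.
\end{claim}

\begin{proof}[Proof of the claim]
Choose $s\in S$ with $sb=\sigma b$. Then $sb>b$ and $sa<s(0)\le\sigma(0)<x_1$, so $sI$ contains $x_n$ for all $n\ge1$. Write $sI=gI_0$ and take $m\ge1$ with $h^m\in gHg^{-1}$. Then $h^m$ permutes the components of $\R\setminus g\Lambda$. One of these is $sI$, which contains both $x_1$ and $h^mx_1$. So $h^m$, and therefore $h$, fixes the endpoints of $sI$. It follows that $0=h^{-1}x_1\in sI$, and $sI$ is good.

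Now choose $s\in S$ with $sa=\sigma^{-1}a$. Then $sa<a$ and $sb>sx_1\ge\sigma^{-1}x_1>0$, so $sI$ contains $x_n$ for all $n\le0$. The same argument, applied to the points $x_{-m}$ and $x_0$, shows that $sI$ is good.
\end{proof}

By induction, $h$ fixes $\sigma^nb_0$ and $\sigma^{-n}a_0$ for all $n\ge0$. These sequences tend to $+\infty$ and $-\infty$ respectively. Hence for every $x\notin I_0$ the interval $[x,\sigma x]$ contains a fixed point $q$ of $h$, and $hx\le q\le\sigma x$. Therefore $V\subseteq I_0$.
\end{proof}

\section{Stability of the class $\cC$}\label{s:proof}

\begin{proof}[Proof of Theorem A]
Partition $\Rep(G)$ into three conjugacy-invariant sets $X_1$, $X_2$, $X_3$, according to whether $\varphi(H)$ is trivial, proximal, or neither. The set $X_1$ is closed and $X_2$ is Borel by Proposition \ref{p:restr}. So it suffices to show that conjugacy is smooth on each of the three.

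The set $X_1$ is a copy of $\Rep(G/\ncl{H})$, on which conjugacy is smooth by hypothesis. On $X_2$ it is smooth by Proposition \ref{p:restr}.

On $X_3$ we check that $T$ is a complete invariant. Let $\varphi\in X_3$. If $\varphi$ is not proximal, then Proposition \ref{p:T}(ii) applies. If $\varphi$ is proximal, fix a finite symmetric generating set $S$ of $G$, and apply Proposition \ref{p:key} to the commensurated subgroup $\varphi(H)$ of $\varphi(G)$. It gives $h\in H$ such that
\[
U_\varphi(\{s^{-1}h:s\in S\})=\Big\{x\in\R:\varphi(h)x>\max_{s\in S}\varphi(s)x\Big\}
\]
is non-empty and bounded. Then Proposition \ref{p:T}(i) applies.
\end{proof}

\begin{rmk}
In \cite[Section 5.1]{BGM} the theorem is also stated with $G/\ncl{H}$ replaced by its largest torsion-free quotient. These two groups have the same actions because $\Gamma$ is torsion-free, so that version follows as well.
\end{rmk}

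\begin{exa}
Let $G=\langle a,b\mid ab^ma^{-1}=b^n\rangle$ be a Baumslag--Solitar group, with $m,n\neq0$, and let $H=\langle b\rangle$. Both $H$ and $G/\ncl{H}$ are cyclic, so neither acts minimally on the line. Hence $X_1=X_2=\varnothing$, and the single invariant $T$ classifies all minimal actions of $G$.
\end{exa}

\end{document}
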